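\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\xx}{{\bf x}}
\newcommand{\ba}{{\bf a}}
\renewcommand{\bar}{\overline}

\begin{document}

\title[Fekete problems and large deviation]{\bf Penalized Fekete problems and large deviation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the large deviation principle of Berman and of Bloom and Levenberg for Vandermonde ensembles on a nonpluripolar compact set $K\subset\CC^n$, including the identification of the rate function and of its minimizer. The lower bound comes from a penalized Fekete problem and Cramer's rule. The minimizer is identified using the submean value inequality and Jensen's inequality. Only classical pluripotential theory is assumed.
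\end{abstract}

\maketitle

\section{\bf Introduction.}

In \cite{BL}, Bloom and Levenberg studied $N_k=\binom{n+k}{n}$ random points of a nonpluripolar compact set $K\subset\CC^n$. The joint density of the points, relative to a strong Bernstein-Markov measure, is proportional to the squared modulus of the Vandermonde determinant of degree $k$ with a continuous weight $Q$. They showed that the empirical measure satisfies a large deviation principle (LDP). The rate function is expressed by either of two functionals $J^Q$, $W^Q$, which record how large the determinant can be on configurations close to a given measure. The LDP is a case of a theorem of Berman \cite{B}.

\smallskip
We give a simpler proof of these results, under the same hypotheses. It consists of Theorems \ref{td}, \ref{jw} and \ref{ldp}:
\smallskip
\begin{enumerate}
\item Theorem \ref{td} shows that the weighted transfinite diameter exists and that its logarithm satisfies a tangent inequality given by the equilibrium measure. Both facts come from one upper bound for a Bergman function.
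\item Theorem \ref{jw} (Theorems 4.4 and 4.6 of \cite{BL}) computes $J^Q$ and $W^Q$. We maximize the determinant with a quadratic penalty for straying from the given measure. Moving one point changes the penalty almost linearly, so the maximizer is almost a Fekete configuration for a new weight. The argument uses no complex analysis and treats all measures at once.
\item Theorem \ref{ldp} (Theorem 5.1 of \cite{BL}) is the LDP. It follows from (1) and (2) by compactness.
\end{enumerate}

The earlier proofs known to us start from two theorems of Berman and Boucksom \cite{BB}. One expresses the transfinite diameter through the Monge-Amp\`ere energy $E$ and is derived from Bergman kernel asymptotics. The other is the differentiability of $Q\mapsto E(V_{K,Q}^*)$. The first proof in \cite{BL} adds the equidistribution of Fekete points \cite{BBN} and the solution of the Monge-Amp\`ere equation for measures of finite energy \cite{BBGZ}. The shortest route, given in both \cite{B} and \cite{BL}, feeds the two theorems into the abstract G\"artner-Ellis theorem \cite[Corollary 4.6.14]{DZ}. It can be shortened by using Lu and Nguyen's proof of differentiability \cite{LN}, which rests on the concavity of $E$. The later extensions \cite{BBLL} and \cite{Eum} follow the same routes. We use none of these results. In particular, we need no property of $E$ beyond its definition, no integration by parts, no lower bound for Bergman kernels and no general large deviation theorem.

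Several of our ingredients are known. Lemma \ref{bergman} is the local Morse inequality of Berman \cite{Bmorse} and Berndtsson \cite{Bern}. Section \ref{sec:td} is closest to the argument for ample line bundles sketched in \cite{BB}, and the use of convexity in the weight is also central in \cite{BBN}. The difference is that we carry only a one-sided inequality, which passes directly to nonsmooth weights and replaces both theorems of \cite{BB}. Lemma \ref{exchange} is the reason that arrays with subexponential Lebesgue constants are asymptotically Fekete \cite{BBCL}, and it is familiar in numerical linear algebra \cite{GOSTZ}. Quadratic penalization is a standard tool in optimization. We have not seen these last two ideas used to prove a large deviation lower bound.

\section{\bf Preliminaries.}

Throughout, $K\subset\CC^n$ is compact and nonpluripolar, $C(K)$ is the space of real continuous functions on $K$, and $\MM(K)$ is the compact space of probability measures on $K$ with the weak-* topology.

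Put $u_0(z)=\frac12\log(1+|z|^2)$. Let $L$ (resp.\ $L^+$) be the class of plurisubharmonic (psh) functions $u$ on $\CC^n$ with $u-u_0$ bounded above (resp.\ bounded). We take $dd^c=\frac i\pi\partial\bar\partial$. Thus for smooth $u$, with $m$ denoting Lebesgue measure,
\begin{equation}\label{ma}
(dd^cu)^n=n!\,(2/\pi)^n\det[\partial^2u/\partial z_i\partial\bar z_j]\,dm.
\end{equation}
A star denotes upper semicontinuous regularization. For $Q\in C(K)$ let
$$V_{K,Q}=\sup\{u\in L: u\le Q \text{ on } K\},\qquad \mu_{K,Q}=(dd^cV_{K,Q}^*)^n.$$
We assume the following classical facts (\cite{BT}, \cite{K}, \cite[Appendix B]{ST}).
\begin{enumerate}
\item[(a)] For $u\in L^+$, $(dd^cu)^n$ is a probability measure on $\CC^n$ which vanishes on pluripolar sets.
\item[(b)] If $u$ is the supremum of a family of psh functions and is locally bounded above, then $u^*$ is psh and $\{u<u^*\}$ is pluripolar.
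\item[(c)] If $u_j,u\in L^+$ and $u_j$ tends to $u$ uniformly, or increases to $u$ almost everywhere, then $(dd^cu_j)^n\to(dd^cu)^n$ weak-*.
\item[(d)] $V_{K,Q}^*\in L^+$, and $\mu_{K,Q}$ is carried by $\{z\in K: V_{K,Q}^*(z)\ge Q(z)\}$.
\end{enumerate}
Since $V_{K,Q}\le Q$ on $K$, facts (a), (b) and (d) give
\begin{equation}\label{contact}
V_{K,Q}=Q\quad \mu_{K,Q}\text{-almost everywhere}.
\end{equation}
Also $|V_{K,Q}^*-V_{K,v}^*|\le\|Q-v\|_K$, so by (c) the map $Q\mapsto\mu_{K,Q}$ is continuous.

The energy of $u\in L^+$ and the pluripotential energy of $\mu\in\MM(K)$ are
$$E(u)=\frac1{n+1}\sum_{j=0}^n\int(u-u_0)(dd^cu)^j\wedge(dd^cu_0)^{n-j},$$
$$E^*(\mu)=\sup_{v\in C(K)}\Big[E(V_{K,v}^*)-\int v\,d\mu\Big]+\int u_0\,d\mu.$$

Let $\mathcal P_k$ be the space of holomorphic polynomials of degree at most $k$, with monomial basis $e_1,\dots,e_N$. Here $N=N_k$ satisfies $N\ge k$ and $N\sim k^n/n!$. For $\xx=(x_1,\dots,x_N)$ and a real function $w$ put
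$$VDM_k^w(\xx)=\det\big[e_i(x_j)e^{-kw(x_j)}\big],\qquad \kappa(\xx)=\frac1N\sum_{j=1}^N\delta_{x_j}.$$
In each variable $y=x_j$, the determinant has the form $p(y)e^{-kw(y)}$ with $p\in\mathcal P_k$. For $Q\in C(K)$ define
$$d_k(Q)=\frac1{kN}\log\max_{K^N}|VDM_k^Q|,\qquad \bar\delta^Q(K)=\lim_{k\to\infty}e^{d_k(Q)}.$$
The limit is the weighted transfinite diameter. Its existence is part of Theorem \ref{td}. We will pass from maxima to integrals by the following observation.

\begin{lemma}\label{iterate}
Let $\nu$ be a probability measure on $X$ and let $\Phi\ge0$ be bounded and measurable on $X^N$. Suppose that each function $g$ obtained from $\Phi$ by freezing all variables but one satisfies $\sup g\le M\int g\,d\nu$. Then $\sup\Phi\le M^N\int\Phi\,d\nu^N$.
\end{lemma}

\begin{proof}
Apply the hypothesis to $x_1$, then under the integral sign to $x_2$, and so on.
\end{proof}

\section{\bf Transfinite diameter and equilibrium measure.}\label{sec:td}

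Let $\mathcal H$ be the convex set of smooth psh functions $\phi$ on $\CC^n$ such that $\phi-u_0$ is constant outside a compact set. Let $\omega=(dd^cu_0)^n=\rho\,dm$. This is a probability measure with smooth positive density.

Given $\phi\in\mathcal H$, let $q_1,\dots,q_N$ be an orthonormal basis of $\mathcal P_k$ for the norm $\|p\|^2=\int|p|^2e^{-2k\phi}d\omega$. The Bergman function is
$$B_k(x)=\sum_{i=1}^N|q_i(x)|^2e^{-2k\phi(x)}=\max_{\|p\|=1}|p(x)|^2e^{-2k\phi(x)}.$$

\begin{lemma}\label{bergman}
Write $(dd^c\phi)^n=\beta\,\omega$. Then $\limsup_kB_k/N_k\le\beta$ at every point, and $B_k\le CN_k$ on $\CC^n$ with $C$ independent of $k$.
\end{lemma}

\begin{proof}
By Taylor's formula,
$$\phi(x+\zeta)=\phi(x)+\operatorname{Re}h(\zeta)+H(\zeta)+O(|\zeta|^3),$$
where $h$ is a holomorphic polynomial with $h(0)=0$ and $H\ge 0$ is the Levi form of $\phi$ at $x$. For $p\in\mathcal P_k$ put $g(\zeta)=p(x+\zeta)e^{-k\phi(x)-kh(\zeta)}$, and fix $R>0$. Since $H$ is invariant under $\zeta\mapsto e^{i\theta}\zeta$, the submean value inequality on circles gives
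\begin{align*}
\|p\|^2&\ge e^{-o(1)}\rho(x)\int_{|\zeta|<R/\sqrt k}|g|^2e^{-2kH}dm\\
&\ge e^{-o(1)}\rho(x)\,|g(0)|^2\,k^{-n}\int_{|\zeta|<R}e^{-2H}dm.
\end{align*}
Here $o(1)$ is independent of $p$ and locally uniform in $x$. As $|g(0)|=|p(x)|e^{-k\phi(x)}$, we get
$$\frac{B_k(x)}{N_k}\le e^{o(1)}\,\frac{n!}{\rho(x)}\Big(\int_{|\zeta|<R}e^{-2H}dm\Big)^{-1}.$$
As $R\to\infty$ the integral tends to $(\pi/2)^n/\det H\in(0,+\infty]$, so the first claim follows from (\ref{ma}). Taking $R=1$ gives the second claim on compact sets, using only the smoothness of $\phi$.

Near infinity we change charts on projective space. The involution $\tau(z)=(1/z_1,z_2/z_1,\dots,z_n/z_1)$ preserves $\omega$, and $p\mapsto z_1^k\,p\circ\tau$ is a bijection of $\mathcal P_k$. Hence $B_k\circ\tau$ is the Bergman function of the weight
$$\phi\circ\tau+\log|z_1|=u_0+(\phi-u_0)\circ\tau,$$
which extends smoothly to $\CC^n$. The bound on the closed unit polydisc for this weight gives $B_k\le CN_k$ where $|z_1|\ge\max(1,|z_2|,\dots,|z_n|)$. The other coordinates are treated in the same way.
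\end{proof}

Let $\mathcal U$ be the set of pointwise limits $u$ of increasing sequences in $\mathcal H$ for which $u-u_0$ is bounded. It is convex and contains $\mathcal H$, and $u^*\in L^+$ for $u\in\mathcal U$. For such $u$ define the real number
$$D_k(u)=\frac1{kN}\log\sup_{(\CC^n)^N}|VDM_k^u|.$$

\begin{proposition}\label{tangent}
For $u,w\in\mathcal U$,
$$\limsup_{k\to\infty}\,[D_k(u)-D_k(w)]\le\int(w-u)(dd^cu^*)^n.$$
\end{proposition}

\begin{proof}
First let $u=\phi\in\mathcal H$. Put $Z=\int|VDM_k^\phi|^2d\omega^N$ and consider the probability measure $Z^{-1}|VDM_k^\phi|^2\omega^N$. Up to a constant factor, $VDM_k^\phi$ is $\det[q_i(x_j)e^{-k\phi(x_j)}]$. Expanding this determinant and using orthonormality shows that each one-point marginal is $N^{-1}B_k\,\omega$. By Jensen's inequality,
$$e^{2kND_k(w)}\ge\int|VDM_k^\phi|^2e^{-2k\sum_j(w-\phi)(x_j)}d\omega^N\ge Z\,e^{-2k\int(w-\phi)B_k\,d\omega}.$$
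Lemmas \ref{iterate} and \ref{bergman} give $e^{2kND_k(\phi)}\le(CN)^NZ$. Therefore
$$D_k(\phi)-D_k(w)\le\frac{\log(CN)}{2k}+\int(w-\phi)\frac{B_k}{N}\,d\omega.$$
The function $w-\phi$ is bounded, and both $N^{-1}B_k\,\omega$ and $\beta\,\omega$ have mass one. To compare its integrals against these two measures we may thus add a constant and assume that it is nonnegative. Lemma \ref{bergman} and Fatou's lemma then give the claim for $\phi$.

In general take $\phi_j\in\mathcal H$ increasing to $u$. Since $D_k(u)\le D_k(\phi_j)$, for $j\ge i$ we have
$$\limsup_{k\to\infty}\,[D_k(u)-D_k(w)]\le\int(w-\phi_j)(dd^c\phi_j)^n\le\int(w^*-\phi_i)(dd^c\phi_j)^n.$$
The last integrand is bounded and upper semicontinuous. By (a)--(c), the probability measures $(dd^c\phi_j)^n$ converge to the probability measure $(dd^cu^*)^n$. Letting $j\to\infty$ and then $i\to\infty$ gives the bound $\int(w^*-u)(dd^cu^*)^n$. By (a) and (b) we may replace $w^*$ by $w$.
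\end{proof}

A routine regularization lets us apply this to extremal functions.

\begin{lemma}\label{approx}
For $Q\in C(K)$ we have $V_{K,Q}\in\mathcal U$ and $D_k(V_{K,Q})=d_k(Q)$.
\end{lemma}

\begin{proof}
Let $\max_\eta(s,t)=\frac12(s+t+\theta(s-t))$, where $\theta$ is smooth and convex and $\theta(r)=|r|$ for $|r|\ge\eta$. This regularized maximum takes smooth psh functions to smooth psh functions, and $\mathcal H\times\mathcal H$ to $\mathcal H$. It lies between $\max$ and $\max+\eta$, and it equals $\max$ where $|s-t|\ge\eta$. Hence any two members of
$$\mathcal F=\{\phi\in\mathcal H:\phi<Q\text{ on }K\}$$
have a common majorant in $\mathcal F$.

Let $u\in L$ with $u\le Q$ on $K$, and let $\epsilon>0$. The standard mollifications of $u$ lie in $L$ and decrease to $u$. By compactness one of them, say $\psi$, satisfies $\psi<Q+\epsilon$ on $K$. For $t<1$ near $1$ we have $t\psi-\epsilon<Q$ on $K$, and $t\psi-u_0\to-\infty$ at infinity. So $\max_\eta(t\psi-\epsilon,u_0-A)\in\mathcal F$ for large $A$ and small $\eta$. Letting $t\to1$ gives $\sup\mathcal F\ge u-\epsilon$, and thus $\sup\mathcal F=V_{K,Q}$. By Lindel\"of's theorem, countably many members of $\mathcal F$ have the same supremum. Passing to majorants, we get an increasing sequence in $\mathcal F$ with limit $V_{K,Q}$. With (d), this shows that $V_{K,Q}\in\mathcal U$.

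The definition of $V_{K,Q}$ gives $|p|e^{-kV_{K,Q}}\le\|pe^{-kQ}\|_K$ on $\CC^n$ for $p\in\mathcal P_k$. Using this in each variable in turn yields $D_k(V_{K,Q})\le d_k(Q)$. The reverse inequality holds because $V_{K,Q}\le Q$ on $K$.
\end{proof}

Let $T$ be the unit torus, so that $V_T:=V_{T,0}=\max_j\log^+|z_j|$. Formula (\ref{rumely}) below is the Berman-Boucksom form \cite{BB} of Rumely's formula \cite{R}.

\begin{theorem}\label{td}
For $Q\in C(K)$ the limit $\bar\delta^Q(K)$ exists, and
\begin{equation}\label{rumely}
\log\bar\delta^Q(K)=E(V_T)-E(V_{K,Q}^*).
\end{equation}
For all $Q,v\in C(K)$,
\begin{equation}\label{support}
\log\bar\delta^Q(K)\le\log\bar\delta^v(K)+\int(v-Q)\,d\mu_{K,Q}.
\end{equation}
\end{theorem}

\begin{proof}
Let $u\in\mathcal U$. For $0\le t\le 1$ put $u_t=u_0+t(u-u_0)\in\mathcal U$ and
\begin{align*}
\gamma(t)&=\int(u-u_0)(dd^cu_t^*)^n\\
&=\sum_{j=0}^n\binom njt^j(1-t)^{n-j}\int(u^*-u_0)(dd^cu^*)^j\wedge(dd^cu_0)^{n-j}.
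\end{align*}
For $s<t$, apply Proposition \ref{tangent} to $(u_s,u_t)$ and to $(u_t,u_s)$. It shows that all limit points of $D_k(u_s)-D_k(u_t)$ lie between $(t-s)\gamma(t)$ and $(t-s)\gamma(s)$. Summing over finer and finer partitions of $[0,1]$, we obtain
$$\lim_{k\to\infty}[D_k(u_0)-D_k(u)]=\int_0^1\gamma(t)\,dt=E(u^*),$$
since $\binom nj\int_0^1t^j(1-t)^{n-j}dt=\frac1{n+1}$. Taking $u=V_T$ and $u=V_{K,Q}$ and subtracting gives
$$d_k(Q)-D_k(V_T)\to E(V_T)-E(V_{K,Q}^*).$$
The polynomial $VDM_k^0$ is a sum of $N!$ distinct monomials with coefficients $\pm1$, so its maximum modulus on $T^N$ lies between $1$ and $N!$. By Lemma \ref{approx} for $T$, we have $D_k(V_T)\to0$. This proves (\ref{rumely}).

For (\ref{support}), apply Proposition \ref{tangent} with $u=V_{K,Q}$ and $w=V_{K,v}$. Then use (\ref{contact}) and the inequality $V_{K,v}\le v$ on $K$.
\end{proof}

\section{\bf The $J^Q$ and $W^Q$ functionals.}\label{sec:jw}

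Given $\nu\in\MM(K)$ and $v\in C(K)$, let $M_k(v)\ge1$ be the least constant such that
$$\|pe^{-kv}\|_K\le M_k(v)\,\|pe^{-kv}\|_{L^2(\nu)}\quad\text{for all } p\in\mathcal P_k.$$
The measure $\nu$ has the {\it strong Bernstein-Markov property} if $M_k(v)^{1/k}\to1$ for every $v\in C(K)$. For such $\nu$, Lemma \ref{iterate} shows that $Z_k:=\int_{K^N}|VDM_k^Q|^2d\nu^N$ lies between $M_k(Q)^{-2N}e^{2kNd_k(Q)}$ and $e^{2kNd_k(Q)}$. Thus
\begin{equation}\label{zk}
Z_k^{1/2kN}\to\bar\delta^Q(K).
\end{equation}
The functions $d_k(v)$ and $\frac1k\log M_k(v)$ are Lipschitz in $v$, with constants $1$ and $2$. Their convergence is therefore uniform on compact subsets of $C(K)$.

\begin{definition}[\cite{BL}]
Let $Q\in C(K)$. For an open set $G\subset\MM(K)$ put $\tilde G_k=\{\xx\in K^N:\kappa(\xx)\in G\}$ and
$$J_k^Q(G)=\Big(\int_{\tilde G_k}|VDM_k^Q|^2d\nu^N\Big)^{1/2kN},\qquad W_k^Q(G)=\sup_{\tilde G_k}|VDM_k^Q|^{1/kN},$$
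where $\sup\emptyset=0$. For $\mu\in\MM(K)$ put
$$\overline J^Q(\mu)=\inf_{G\ni\mu}\limsup_{k\to\infty}J_k^Q(G),\qquad \underline J^Q(\mu)=\inf_{G\ni\mu}\liminf_{k\to\infty}J_k^Q(G),$$
and define $\overline W^Q(\mu)$ and $\underline W^Q(\mu)$ in the same way. The unweighted functionals are those with $Q=0$.
\end{definition}

The next lemma says that a configuration which cannot be much improved by moving one point is nearly a Fekete configuration.

\begin{lemma}\label{exchange}
Let $v\in C(K)$ and $\ba\in K^N$ with $VDM_k^v(\ba)\ne0$. Suppose that $|VDM_k^v(\xx)|\le C|VDM_k^v(\ba)|$ whenever $\xx\in K^N$ differs from $\ba$ in at most one entry. Then
$$\max_{K^N}|VDM_k^v|\le(CN)^N|VDM_k^v(\ba)|.$$
\end{lemma}

\begin{proof}
Let $A(\xx)=[e_i(x_j)e^{-kv(x_j)}]$, and let $\xx\in K^N$ be arbitrary. By Cramer's rule, the $(i,j)$ entry of $A(\ba)^{-1}A(\xx)$ is the factor by which $VDM_k^v(\ba)$ changes when $a_i$ is replaced by $x_j$. So all entries have modulus at most $C$, and the determinant has modulus at most $N!\,C^N$.
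\end{proof}

\begin{theorem}\label{jw}
For $Q\in C(K)$ and $\mu\in\MM(K)$ put
$$S^Q(\mu)=\inf_{v\in C(K)}\Big[\log\bar\delta^v(K)+\int(v-Q)\,d\mu\Big].$$
Then $\log\overline W^Q(\mu)=\log\underline W^Q(\mu)=S^Q(\mu)$. If $\nu$ has the strong Bernstein-Markov property, then also $\log\overline J^Q(\mu)=\log\underline J^Q(\mu)=S^Q(\mu)$.
\end{theorem}

\begin{proof}
For $v\in C(K)$ we have
$$|VDM_k^Q(\xx)|=|VDM_k^v(\xx)|\,e^{kN\int(v-Q)\,d\kappa(\xx)}.$$
Taking $G=\{\sigma:\int(v-Q)\,d\sigma<\int(v-Q)\,d\mu+\epsilon\}$, we get
$$\log J_k^Q(G)\le\log W_k^Q(G)\le d_k(v)+\int(v-Q)\,d\mu+\epsilon.$$
This gives all the upper bounds.

For the lower bounds we may assume $S^Q(\mu)>-\infty$. Fix an open set $G\ni\mu$. By the definition of the weak-* topology, there is a continuous map $f:K\to\RR^r$ with $\int f\,d\mu=0$ such that $G$ contains every $\sigma$ with $|\int f\,d\sigma|<1$. Fix $\lambda>0$ so large that
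\begin{equation}\label{lambda}
\log\bar\delta^Q(K)-\lambda<S^Q(\mu).
\end{equation}
Put $R=\max_K|f|$ and $\bar f(\xx)=\frac1N\sum_jf(x_j)$, and consider the penalized determinant
$$F_k(\xx)=|VDM_k^Q(\xx)|\,e^{-\lambda kN|\bar f(\xx)|^2}.$$
The weights $v_b=Q+2\lambda\,b\cdot f$, for $b\in\RR^r$ with $|b|\le R$, form a compact subset of $C(K)$. Completing the square gives
$$F_k(\xx)=|VDM_k^{v_b}(\xx)|\,e^{\lambda kN(|b|^2-|\bar f(\xx)-b|^2)}.$$
Suppose that $b=\bar f(\ba)$ for some $\ba\in K^N$, and that $\xx\in K^N$ differs from $\ba$ in at most one entry. Then $|\bar f(\xx)-b|\le2R/N$. Since $k\le N$, with $C=e^{4\lambda R^2}$ we have
\begin{equation}\label{key}
F_k(\xx)\le e^{\lambda kN|b|^2}|VDM_k^{v_b}(\xx)|\le C\,F_k(\xx),
\end{equation}
and the first inequality is an equality for $\xx=\ba$.

\smallskip\noindent{\sl Step I: the maximum of $F_k$.}
Let $\ba$ maximize $F_k$ on $K^N$ and let $b=\bar f(\ba)$. The maximum is positive, since $d_k(Q)$ is finite. By (\ref{key}), Lemma \ref{exchange} applies to $\ba$ and $v_b$. Hence
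$$\max F_k\ge|VDM_k^{v_b}(\ba)|\ge(CN)^{-N}e^{kNd_k(v_b)}.$$
Now $d_k(v_b)\to\log\bar\delta^{v_b}(K)$ uniformly in $|b|\le R$. Also $\log\bar\delta^{v_b}(K)\ge S^Q(\mu)$, because $\int(v_b-Q)\,d\mu=0$. Therefore
\begin{equation}\label{maxF}
\liminf_{k\to\infty}\frac1{kN}\log\max F_k\ge S^Q(\mu).
\end{equation}

\smallskip\noindent{\sl Step II: the integral of $F_k^2$.}
Let $\nu$ have the strong Bernstein-Markov property and put $M_k=\sup_{|b|\le R}M_k(v_b)$, so that $M_k^{1/k}\to1$. Freeze all variables of $F_k$ but one. By (\ref{key}), the resulting function $g$ satisfies $g\le|p|e^{-kv_b}\le Cg$ on $K$ for some $p\in\mathcal P_k$ and some $|b|\le R$. Thus $\sup g^2\le(CM_k)^2\int g^2d\nu$. Lemma \ref{iterate} and (\ref{maxF}) give
\begin{equation}\label{intF}
\liminf_{k\to\infty}\frac1{2kN}\log\int_{K^N}F_k^2\,d\nu^N\ge S^Q(\mu).
\end{equation}

\smallskip\noindent{\sl Step III: removing the penalty.}
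We have $F_k\le|VDM_k^Q|$ everywhere, and $|\bar f|\ge1$ off $\tilde G_k$. Hence
\begin{align*}
\max F_k&\le W_k^Q(G)^{kN}+e^{kN(d_k(Q)-\lambda)},\\
\int_{K^N}F_k^2\,d\nu^N&\le J_k^Q(G)^{2kN}+e^{2kN(d_k(Q)-\lambda)}.
\end{align*}
By (\ref{lambda}), (\ref{maxF}) and (\ref{intF}), the last term in each line is at most half of the left side for large $k$. So both $\liminf_k\log W_k^Q(G)$ and $\liminf_k\log J_k^Q(G)$ are at least $S^Q(\mu)$. Since $G$ was arbitrary, the lower bounds follow.
\end{proof}

We write $J^Q$ and $W^Q$ for the common values of the upper and lower functionals.

\section{\bf Large deviation.}

Let $K\subset\CC^n$ be a nonpluripolar compact set, let $Q\in C(K)$, and let $\nu\in\MM(K)$ have the strong Bernstein-Markov property. Let $\sigma_k$ be the image under $\kappa:K^{N_k}\to\MM(K)$ of the probability measure $Z_k^{-1}|VDM_k^Q|^2\nu^{N_k}$.

\begin{theorem}\label{ldp}
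The measures $\sigma_k$ satisfy a large deviation principle with speed $2kN_k$ and good rate function
\begin{equation}\label{rate}
\mathcal I(\mu)=\log J^Q(\mu_{K,Q})-\log J^Q(\mu)=\log W^Q(\mu_{K,Q})-\log W^Q(\mu).
\end{equation}
That is, $\mathcal I:\MM(K)\to[0,\infty]$ has compact sublevel sets, and for each Borel set $\Gamma\subset\MM(K)$, with interior $\Gamma^0$ and closure $\bar\Gamma$,
$$-\inf_{\Gamma^0}\mathcal I\le\liminf_{k\to\infty}\frac{\log\sigma_k(\Gamma)}{2kN_k}\le\limsup_{k\to\infty}\frac{\log\sigma_k(\Gamma)}{2kN_k}\le-\inf_{\bar\Gamma}\mathcal I.$$
Moreover, $\mathcal I$ is convex, it vanishes only at $\mu_{K,Q}$, and
\begin{equation}\label{estar}
\mathcal I(\mu)=E^*(\mu)+\int(Q-u_0)\,d\mu-E(V_{K,Q}^*).
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{support}), the infimum defining $S^Q(\mu_{K,Q})$ is attained at $v=Q$ and equals $\log\bar\delta^Q(K)$. So by Theorem \ref{jw} both expressions in (\ref{rate}) equal
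\begin{equation}\label{legendre}
\mathcal I(\mu)=\sup_{v\in C(K)}\Big[\log\bar\delta^Q(K)-\log\bar\delta^v(K)-\int(v-Q)\,d\mu\Big].
\end{equation}
This function is nonnegative, convex and lower semicontinuous. Its sublevel sets are compact because $\MM(K)$ is. Substituting (\ref{rumely}) into (\ref{legendre}) gives (\ref{estar}).

For open $G$ we have $\sigma_k(G)=J_k^Q(G)^{2kN_k}/Z_k$. By (\ref{zk}) and Theorem \ref{jw},
$$\inf_{G\ni\mu}\liminf_{k\to\infty}\frac{\log\sigma_k(G)}{2kN_k}=\inf_{G\ni\mu}\limsup_{k\to\infty}\frac{\log\sigma_k(G)}{2kN_k}=-\mathcal I(\mu).$$
Taking $G=\Gamma^0$ for each $\mu\in\Gamma^0$ gives the lower bound. If $t<\inf_{\bar\Gamma}\mathcal I$, then each point of $\bar\Gamma$ has a neighborhood $G$ with $\sigma_k(G)\le e^{-2kN_kt}$ for large $k$. Finitely many of these cover $\bar\Gamma$, which gives the upper bound.

Finally, suppose $\mathcal I(\mu)=0$, and let $w\in C(K)$ and $t>0$. Apply (\ref{support}) with the weights $Q+tw$ and $Q$, and then (\ref{legendre}), to get
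\begin{equation}\label{sandwich}
t\int w\,d\mu_{K,Q+tw}\le\log\bar\delta^Q(K)-\log\bar\delta^{Q+tw}(K)\le t\int w\,d\mu.
\end{equation}
Dividing by $t$ and letting $t\to0$ gives $\int w\,d\mu_{K,Q}\le\int w\,d\mu$. The same holds for $-w$, so $\mu=\mu_{K,Q}$.
\end{proof}

\begin{remark}
For continuous weights, the two results on which the proofs in \cite{BL} rest come out as consequences. Taking $\mu=\mu_{K,Q}$ in (\ref{sandwich}) and using (\ref{rumely}) gives the differentiability theorem of \cite{BB}. Any limit point $\mu$ of the empirical measures of an asymptotically Fekete array has $W^Q(\mu)=\bar\delta^Q(K)$, so $\mu=\mu_{K,Q}$. This is the equidistribution theorem of \cite{BBN}.
\end{remark}

\begin{remark}
Section \ref{sec:td} was needed only to show that $\bar\delta^Q(K)$ exists and to relate $\mathcal I$ to $\mu_{K,Q}$ and $E^*$. Let $K$ be any compact metric space, and let $\mathcal P_k$ be spaces of continuous functions on $K$, with chosen bases, of dimension $k\le N_k=e^{o(k)}$. Suppose that $d_k(v)$ has a finite limit for each $v\in C(K)$ and that $\nu$ has the strong Bernstein-Markov property. Then Section \ref{sec:jw} applies without change and gives the LDP with rate function (\ref{legendre}). No differentiability of the limit is required.
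\end{remark}

\begin{thebibliography}{99}

\bibitem{BBLL} T. Bayraktar, T. Bloom, N. Levenberg and C. H. Lu, Pluripotential theory and convex bodies: large deviation principle, arXiv:1807.11369.

\bibitem{BT} E. Bedford and B. A. Taylor, A new capacity for plurisubharmonic functions, {\it Acta Math.} {\bf 149} (1982), 1--40.

\bibitem{Bmorse} R. Berman, Bergman kernels and local holomorphic Morse inequalities, {\it Math. Z.} {\bf 248} (2004), 325--344.

\bibitem{B} R. Berman, Determinantal point processes and fermions on complex manifolds: large deviations and bosonization, {\it Comm. Math. Phys.} {\bf 327} (2014), 1--47.

\bibitem{BB} R. Berman and S. Boucksom, Growth of balls of holomorphic sections and energy at equilibrium, {\it Invent. Math.} {\bf 181} (2010), 337--394.

\bibitem{BBGZ} R. Berman, S. Boucksom, V. Guedj and A. Zeriahi, A variational approach to complex Monge-Amp\`ere equations, {\it Publ. Math. IH\'ES} {\bf 117} (2013), 179--245.

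\bibitem{BBN} R. Berman, S. Boucksom and D. Witt Nystr\"om, Fekete points and convergence towards equilibrium measures on complex manifolds, {\it Acta Math.} {\bf 207} (2011), 1--27.

\bibitem{Bern} B. Berndtsson, Bergman kernels related to Hermitian line bundles over compact complex manifolds, {\it Contemp. Math.} {\bf 332} (2003), 1--17.

\bibitem{BBCL} T. Bloom, L. Bos, C. Christensen and N. Levenberg, Polynomial interpolation of holomorphic functions in $\CC$ and $\CC^n$, {\it Rocky Mountain J. Math.} {\bf 22} (1992), 441--470.

\bibitem{BL} T. Bloom and N. Levenberg, Pluripotential energy and large deviation, {\it Indiana Univ. Math. J.} {\bf 62} (2013), 523--550. Statement numbers refer to the 2011 arXiv preprint.

\bibitem{DZ} A. Dembo and O. Zeitouni, {\it Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{Eum} K. Eum, Large deviation principle for determinantal point processes on Stein manifolds, arXiv:2610.17669.

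\bibitem{GOSTZ} S. Goreinov, I. Oseledets, D. Savostyanov, E. Tyrtyshnikov and N. Zamarashkin, How to find a good submatrix, in {\it Matrix Methods: Theory, Algorithms and Applications}, World Scientific, 2010, 247--256.

\bibitem{K} M. Klimek, {\it Pluripotential Theory}, Oxford University Press, 1991.

\bibitem{LN} C. H. Lu and V.-D. Nguyen, Degenerate complex Hessian equations on compact K\"ahler manifolds, {\it Indiana Univ. Math. J.} {\bf 64} (2015), 1721--1745.

\bibitem{R} R. Rumely, A Robin formula for the Fekete-Leja transfinite diameter, {\it Math. Ann.} {\bf 337} (2007), 729--738.

\bibitem{ST} E. Saff and V. Totik, {\it Logarithmic Potentials with External Fields}, with Appendix B by T. Bloom, Springer, 1997.

\end{thebibliography}

\end{document}
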